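\documentclass[prb,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{Critical behavior of the order parameter beyond mean-field theory
at the nonequilibrium transition of the high-dimensional Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mean-field theory predicts that the time-averaged magnetization of the quenched
transverse Ising model vanishes as $\pi m_0/\ln(1/\Delta h)$, where $m_0$ is the
initial magnetization and $\Delta h$ is the distance to the critical field.
We determine how much of this law survives in the nearest-neighbor quantum model
on a hypercubic lattice of large finite dimension $d$, started from the mean-field
ground state. Our bounds are rigorous, uniform in the volume, and reach times
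that are powers of $d$. The inverse logarithm holds down to $\Delta h$ of order
$1/d$, and this order is optimal. In a window of that width the singularity is
cut off at $\pi m_0/\ln d$ and the dynamics is chaotic. The magnetization forms
a train of pulses governed by an explicit map, and every sequence of signs after
the first two pulses occurs at some field. The order parameter takes
asymptotically all values between $\pm\pi m_0/\ln d$, and the number of its sign
changes as a function of the field grows exponentially with the averaging time.
\end{abstract}
\maketitle

\section{Introduction}

An isolated quantum system can change its behavior abruptly when the strength of
a quench is varied~\cite{Polkovnikov,Marino}. One kind of dynamical transition
appears as a singularity of the return probability in time~\cite{Heyl}. We are
concerned with another kind, at which the time average of an order parameter
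drops to zero. Such transitions have been observed with trapped ions and with
atoms in a cavity~\cite{Zhang,Muniz}.

In mean-field theory the transition occurs when a classical orbit crosses a
separatrix, which produces logarithmic singularities~\cite{Schiro,Sciolla}.
For the transverse Ising model (TIM), Li, Gao, Xianlong and Wang~\cite{Li} obtained
\begin{equation}\label{eq:li}
M\sim \frac{\pi m_0}{\ln(1/\Delta h)}
\end{equation}
(see also Ref.~\cite{Lerose19}). This law is exact for the fully connected
Lipkin-Meshkov-Glick (LMG) model in the thermodynamic limit, whose transition
has since been related to the structure of its spectrum~\cite{Corps}.
For nearest-neighbor interactions, Ref.~\cite{Li} suggested that the mean-field
result describes a quasi-stationary regime in high dimensions, but left this open.

Other studies cast doubt on the survival of the singularity. Using spin-wave
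theory and matrix product states, Lerose et al.~\cite{Lerose18,Lerose19} found
that short-range perturbations of the LMG model widen its critical point into a
chaotic region, where the sign of the magnetization depends sensitively on the
parameters. Related studies treat power-law interactions and inhomogeneous
mean-field dynamics~\cite{Piccitto,Zunkovic}. Balducci, Chandran and
Moessner~\cite{Balducci} observed similar reversals in simulations of classical
spins on the square lattice. These works rely on approximations or on numerics,
and the expansion in the inverse coordination number~\cite{Navez10,Navez17} is
formal. Rigorous mean-field bounds exist for infinite-range
models~\cite{Carollo} and for lattice bosons in high dimension~\cite{Farhat},
but their errors grow at least exponentially in time. Bounds of that type stop
at times of order $\ln d$. When $\Delta h$ is an inverse power of $d$, a single
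oscillation already takes that long.

In this paper we treat the nearest-neighbor quantum TIM itself, at large finite
$d$ and for any volume. We prove that the mean-field order parameter is correct
for averaging times $1\ll T\le d^{1/3}$. We prove Eq.~\eqref{eq:li}, with error
bounds, down to $\Delta h=\xi_0/(8m_0^2d)$ for any fixed $\xi_0>1$. We then show
that it fails for $|\Delta h|=O(1/d)$. There the order parameter is
asymptotically bounded by $\pi m_0/\ln d$, takes both signs, and changes sign at
least $2^{m_0T/(4\ln d)}$ times as the field varies. The precise statements,
including the ranges of $T$, are Results~1--3 below. To our knowledge they give
the first proof of the logarithmic law on this scale, and of a chaotic region of
the kind proposed in Ref.~\cite{Lerose18}, in a short-range quantum model.

Several ingredients are borrowed. We use a Lieb-Robinson estimate~\cite{LR} and
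a variance bound of Efron-Stein type~\cite{ES}. Combining a bound on a structure
factor with the smallness of the dispersion in high dimension is familiar from
equilibrium theory~\cite{BC}. Separatrix maps are classical~\cite{Chirikov}, and
chaos caused by a logarithmic twist is known for orbits homoclinic to a
saddle-center~\cite{Lerman,MHO}.

Section~\ref{sec:model} gives exact equations for the magnetization and recalls
their mean-field solution. Section~\ref{sec:compare} bounds and computes the
corrections. Section~\ref{sec:law} derives the critical law, and
Sec.~\ref{sec:window} treats the window where it fails.
Section~\ref{sec:conc} concludes.

\section{Exact and mean-field quench dynamics}\label{sec:model}

On the periodic lattice $(\mathbb Z/L\mathbb Z)^d$, with $L\ge4$ and coordination
number $Z=2d$, consider
\begin{equation}
H=-\frac1Z\sum_{\langle j,l\rangle}\sigma_j^z\sigma_l^z+h\sum_j\sigma_j^x,
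\qquad |h|\le1,
\end{equation}
where each bond is counted once. The initial state $\psi$ is the product state
with Bloch vector $(-h_0,0,m_0)$ at every site, where $|h_0|<1$ and
$m_0=\sqrt{1-h_0^2}$. This is the mean-field ground state at field $h_0$ used in
Ref.~\cite{Li}. For $h_0=0$ it is an exact ground state.

We work in the Heisenberg picture and write $\langle A\rangle=\langle\psi|A|\psi\rangle$
and $\widetilde A=A-\langle A\rangle$. Let
$\bm m=(m_x,m_y,m)=\langle\bm\sigma_j\rangle$. The order parameter is
\begin{equation}
M_T=\frac1T\int_0^T m(t)\,dt .
\end{equation}
Throughout, $h_0$ is fixed and $d$ is large. Constants in $O(\cdot)$ may depend
on $h_0$ and on parameters declared fixed, but never on $d$, $L$, $h$ or $t$.

Set $P_{jl}=1/Z$ for neighbors and $P_{jl}=0$ otherwise. The local field is
$b_j=(P\sigma^z)_j$, and its fluctuation is $\beta_j=b_j-m$. Define the
antisymmetric matrices $\mathsf J(x,y,z)=(y,-x,0)$ and $\mathsf K(x,y,z)=(0,-z,y)$.
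The Heisenberg equations are
\begin{equation}\label{eq:heis}
\dot{\bm\sigma}_j=2(b_j\mathsf J+h\mathsf K)\bm\sigma_j
=\Omega\bm\sigma_j+2\beta_j\mathsf J\bm\sigma_j,
\qquad \Omega(t)=2m(t)\mathsf J+2h\mathsf K .
\end{equation}
Note that $\Omega$ contains the exact magnetization. Introduce
\begin{equation}
\bm X=(P\widetilde{\bm\sigma})_0,\qquad
C_{\mu\mu'}=\langle\widetilde\sigma_0^{\mu}X^{\mu'}\rangle .
\end{equation}
Thus $X^z=\beta_0$, and $\mathsf C=(C_{\mu\mu'})$ is the real symmetric matrix of
connected nearest-neighbor correlations. Averaging Eq.~\eqref{eq:heis} and using
conservation of energy, we get
\begin{equation}\label{eq:bloch}
\dot{\bm m}=\Omega\bm m+2\mathsf J\mathsf C\hat{\bm z},
\qquad 2hm_x=m^2-m_0^2-2hh_0+C_{zz}.
\end{equation}
In particular $\dot m=2hm_y$. Differentiate this relation, or square it and use
$m_y^2=|\bm m|^2-m_x^2-m^2$. Eliminating $m_x$ gives two exact equations,
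\begin{align}
\ddot m&=m_0^2m-2m^3+f, & f&=Dm-2mC_{zz}-4hC_{xz},\label{eq:duff}\\
\dot m^2&=(m_0^2-m^2)(m^2-D)-R, &
R&=4h^2(1-|\bm m|^2)+4hm_xC_{zz}-C_{zz}^2,\label{eq:first}
\end{align}
where $D=1-(2h-h_0)^2$.

Mean-field theory sets $\mathsf C=0$ and $R=0$. The infinite-time average of $m$
then vanishes for $D<0$, and for $D>0$ it is
\begin{equation}\label{eq:mf}
M_{\rm MF}=\frac\pi2\left[\int_0^{\pi/2}
\frac{d\phi}{\sqrt{m_0^2\cos^2\phi+D\sin^2\phi}}\right]^{-1}.
\end{equation}
The critical fields are $(h_0\pm1)/2$. The symmetry $(h_0,h)\to(-h_0,-h)$
exchanges them, so we study only the upper one and put
\begin{equation}
h_c=\frac{1+h_0}2,\qquad \Delta h=h_c-h,\qquad \xi=8m_0^2d\,\Delta h .
\end{equation}
Then $D=4\Delta h(1-\Delta h)$. At $h=h_c$ the mean-field solution is
$m_*(t)=m_0\sech(m_0t)$, whose integral over the real line is $\pi$.
As $\Delta h\to0^+$, Eq.~\eqref{eq:mf} becomes
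$\pi m_0/[\ln(4m_0^2/\Delta h)+o(1)]$. (The preprint~\cite{Li} has $16m_0^2$
inside the logarithm. The expansion $K(k)\simeq\frac12\ln[8/(1-k)]$ of its
elliptic integral gives $4m_0^2$; the leading law is unaffected.)

\section{Comparison between the lattice model and the mean-field approximation}
\label{sec:compare}

Long-wavelength fluctuations can grow exponentially near the separatrix.
However, they occupy an exponentially small fraction of the Brillouin zone when
$d$ is large. We first turn this observation into an inequality.

Let $N_l=[1-\bm m(0)\cdot\bm\sigma_l(0)]/2$ be the projector that detects a
deviation from $\psi$ at site $l$. For fixed $l$, let
$\Lambda_j(t)=\max_\mu\|[N_l,\sigma_j^\mu(t)]\|$. Since $\|b_j\|\le1$,
Eq.~\eqref{eq:heis} implies
\[
\Lambda_j(t)\le\delta_{jl}+\int_0^t\left[2(P\Lambda)_j+4\Lambda_j\right]dt',
\qquad\text{hence}\qquad \sum_j\Lambda_j(t)\le e^{6t}.
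\]
Take $A_j=\beta_j\sigma_j^\mu$. As $\|\beta_j\|\le2$, we have
$\sum_j\|[N_l,A_j]\|\le3e^{6t}$. The relations
$1-|\psi\rangle\langle\psi|\le\sum_lN_l$ and $N_l\psi=0$ give
$\|\widetilde F\psi\|^2\le\sum_l\|[N_l,F]\|^2$ for any operator $F$. Therefore
the structure factor of $A$ satisfies
\begin{equation}\label{eq:S}
S(\bm q)=L^{-d}\Big\|\sum_je^{i\bm q\cdot j}\widetilde A_j\psi\Big\|^2\le9e^{12t}.
\end{equation}

The eigenvalues of $P$ are $\lambda(\bm q)=d^{-1}\sum_{r=1}^d\cos q_r$. By
Parseval's identity and translation invariance, the averages of $S$ and
$\lambda^2S$ over the $L^d$ momenta are $\|\widetilde A_0\psi\|^2$ and
$\|(P\widetilde A)_0\psi\|^2$. Under this average the $\cos q_r$ are independent
and have mean zero. By Hoeffding's inequality~\cite{Hoeffding}, the fraction of
momenta with $|\lambda|>\zeta$ is at most $2e^{-d\zeta^2/2}$. We use
Eq.~\eqref{eq:S} on these momenta and $\lambda^2\le\zeta^2$ on the others.
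Since $\|\widetilde A_0\psi\|\le\|\beta_0\psi\|$, this yields
\begin{equation}\label{eq:key}
\|(P\widetilde A)_0\psi\|^2\le\zeta^2\|\beta_0\psi\|^2+18d^{-4},
\qquad \zeta=\sqrt{\frac{24t+8\ln d}{d}} .
\end{equation}
The exponential growth now enters only through the term $24t$ in $\zeta$.

For the rest of this section let $0\le t\le2d^{1/3}$, so that $t\zeta=O(1)$,
and write $t_+=1+t$. From Eq.~\eqref{eq:heis},
\begin{equation}\label{eq:X}
\dot{\bm X}=\Omega\bm X+\bm Y,\qquad
\bm Y=2\mathsf J\big(P\,\widetilde{\beta\bm\sigma}\big)_0 .
\end{equation}
Norms of vectors and tensors include a Euclidean sum over components. The matrix
$\Omega$ generates rotations, so it never increases such a norm.
Equation~\eqref{eq:key} gives $\|\bm Y\psi\|\le3\zeta\|\bm X\psi\|+O(d^{-2})$,
and initially $\|\bm X\psi\|^2=2/Z$. Gr\"onwall's inequality then shows that
\begin{equation}\label{eq:XY}
\|\bm X\psi\|=O(d^{-1/2}),\qquad \|\bm Y\psi\|=O(\zeta d^{-1/2}).
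\end{equation}
Translation invariance and the symmetry of $P$ give
\begin{equation}\label{eq:C}
\dot{\mathsf C}=\Omega\mathsf C+\mathsf C\Omega^{\mathsf T}+\mathsf G+\mathsf G^\dagger,
\qquad G_{\mu\mu'}=2\langle X^z(\mathsf J\bm\sigma_0)^\mu X^{\mu'}\rangle,
\end{equation}
with $\mathsf C(0)=0$. By Eq.~\eqref{eq:XY}, $\mathsf G=O(1/d)$, and thus
$\mathsf C=O(t/d)$.

Let $\bm n$ and $\bm u$ solve
\begin{equation}
\dot{\bm n}=\Omega\bm n,\quad \dot{\bm u}=\Omega\bm u,\qquad
\bm n(0)=(-h_0,0,m_0),\quad \bm u(0)=(m_0,i,h_0).
\end{equation}
The triple $(\re\bm u,\im\bm u,\bm n)$ is a right-handed orthonormal frame.
Equation~\eqref{eq:bloch} gives $\bm m-\bm n=O(t^2/d)$, and hence
$R=O(t_+^2/d)$.

Close to $h_c$ we need the leading term of $R$. Define
\begin{equation}
a=u_z,\qquad W(t)=\int_0^ta^2\,dt' .
\end{equation}
Expanding $\hat{\bm z}$ in the frame, and using
$\mathsf J\bm n=\bm n\times\hat{\bm z}$, we find
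\begin{equation}\label{eq:frame}
|a|^2=1-n_z^2,\qquad \mathsf J\bm n=\im(\bar a\bm u),\qquad
(\mathsf J\bm n)\cdot\bm u=ia .
\end{equation}
At $t=0$ we have $\bm X\psi=Z^{-1/2}\bm u\,\chi$, where $\chi$ is the normalized
equal superposition of the states with one neighbor of the origin flipped.
Equations~\eqref{eq:X} and~\eqref{eq:XY} therefore give
\begin{equation}\label{eq:Xlead}
\bm X\psi=Z^{-1/2}\bm u(t)\chi+O(t\zeta d^{-1/2}).
\end{equation}

We next show that $\bm\sigma_0$ may be replaced by $\bm n$ in $\mathsf G$.
Apart from rotation terms, the time derivative of $X^\mu X^{\mu'}\psi$ is
\[
X^\mu Y^{\mu'}\psi+X^{\mu'}Y^\mu\psi+[Y^\mu,X^{\mu'}]\psi .
\]
The lattice has no triangles, so $\beta_j$ commutes with $\bm X$ when $j$ is a
neighbor of the origin. The commutator thus has norm $O(1/d)$. Moreover
$\|X^\mu\|\le2$, and $\|X^\mu X^{\mu'}\psi\|=O(1/d)$ at $t=0$ because the spins
are then independent. Hence
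\[
\|X^\mu X^{\mu'}\psi\|=O(t_+\zeta d^{-1/2}).
\]
The projector $\Pi=(1-\bm n\cdot\bm\sigma_0)/2$ obeys
$\dot\Pi=-(\bm n\cdot\mathsf J\bm\sigma_0)X^z$, and $\Pi\bm X\psi=0$ at $t=0$.
Apart from rotation, the derivative of $\Pi\bm X\psi$ is
$\dot\Pi\bm X\psi+\Pi\bm Y\psi$. It follows that
\[
\|\Pi\bm X\psi\|=O(t_+^2\zeta d^{-1/2}).
\]
Since $(1-\Pi)(\bm\sigma_0-\bm n)(1-\Pi)=0$, the replacement costs
$O(\|\Pi\bm X\psi\|\,\|\bm X\psi\|)=O(t_+^2\zeta/d)$.

By Eqs.~\eqref{eq:frame} and~\eqref{eq:Xlead}, up to this same error,
\[
\mathsf G=\frac2Z\im(\bar a\bm u)\,(\bar a\bm u)^{\mathsf T},\qquad
\mathsf G+\mathsf G^\dagger=\frac2Z\im(\bar a^2\bm u\bm u^{\mathsf T}).
\]
Integrating Eq.~\eqref{eq:C} gives
\begin{equation}
\mathsf C=\frac2Z\im(\overline W\bm u\bm u^{\mathsf T})+O(t_+^3\zeta/d).
\end{equation}
Insert this into
$\frac{d}{dt}|\bm m|^2=-4(\mathsf J\bm m)\cdot\mathsf C\hat{\bm z}$, and replace
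$\bm m$ by $\bm n$ at a cost $O(t^3/d^2)$. By Eq.~\eqref{eq:frame} the leading
term is $-(4/Z)\frac{d}{dt}|W|^2$, so
\begin{equation}
1-|\bm m|^2=\frac4Z|W|^2+O(t_+^4\zeta/d).
\end{equation}
Thus $ZR=16h^2|W|^2+8hm_x\im(\overline Wa^2)+O(t_+^4\zeta)$. Completing the
square, we have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{For $0\le t\le2d^{1/3}$,}
\begin{equation}\label{eq:res1}
\mathsf C=O(t/d),\qquad \bm m-\bm n=O(t^2/d),\qquad R=O(t_+^2/d).
\end{equation}
\emph{For $0\le t\le2d^{1/10}$,}
\begin{equation}\label{eq:R}
ZR=\big|4hW-im_xa^2\big|^2-m_x^2|a|^4+O(d^{-1/20}).
\end{equation}
\emph{In particular, $ZR\ge-1-O(d^{-1/20})$ in this range.}
\medskip

This confirms the suggestion of Ref.~\cite{Li} away from criticality. Fix $h$
with $D\ne0$. By Eqs.~\eqref{eq:first} and~\eqref{eq:res1} and continuity,
$(m,\dot m)$ stays within $o(1)$ of the mean-field orbit, which is a closed curve
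or a single point. By Eq.~\eqref{eq:duff}, on any interval of fixed length it
follows a mean-field solution on that orbit up to $o(1)$. Dividing $[0,T]$ into
periods, we conclude that $M_T\to M_{\rm MF}$ as $d,T\to\infty$ with
$T\le d^{1/3}$.

From now on we use only Eqs.~\eqref{eq:bloch}--\eqref{eq:first}, Result~1, and
continuity in $h$. Local expectation values converge as $L\to\infty$, locally
uniformly in $t$ and $h$~\cite{LR,Robinson}. All our results therefore hold on
the infinite lattice as well.

\section{The critical law of the order parameter}\label{sec:law}

Near $h_c$, the distance from the separatrix is measured by
\begin{equation}\label{eq:E}
\mathcal E=m_0^2m^2-m^4-\dot m^2=D(m_0^2-m^2)+R .
\end{equation}
Suppose that $|f|,|\mathcal E|\le\delta$ during the times considered, and choose
a level $\rho$ such that $\rho$ and $\delta/\rho^2$ are small. We call a maximal
time interval with $|m|>\rho$ a \emph{pulse}, and the interval between two
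pulses a \emph{gap}. Put $g(m)=m\sqrt{m_0^2-m^2}$ for $|m|\le m_0/2$.

For $\rho\le|m|\le m_0/2$, Eq.~\eqref{eq:E} gives
$|\dot m|=|g(m)|[1+O(\delta/m^2)]$. The motion there is strictly monotone, and
travel times differ from those of $m_*$ by
$\int_\rho^{m_0/2}O(\delta/m^3)\,dm=O(\delta/\rho^2)$. Above the level $m_0/2$
the separatrix spends a bounded time. By continuous dependence in
Eq.~\eqref{eq:duff}, $m$ and its first two derivatives agree there with those of
a translate of $\pm m_*$ up to $O(\delta)$. Hence the $k$th pulse has a single
nondegenerate peak, at a time $t_k$, and a sign $s_k$. Because
$|\dot m_*|\le m_0m_*$, on the whole pulse we have
\begin{equation}\label{eq:pulse}
m(t)=s_k\,m_*(t-t_k)\left[1+O(\delta/\rho^2)\right].
\end{equation}
Each half of a pulse lasts $m_0^{-1}\ln(2m_0/\rho)+O(\rho^2+\delta/\rho^2)$.
The evolution starts with a half pulse, with $t_0=0$ and $s_0=1$.

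Let $t_k'$ be the end of pulse $k$, let $E_k=\mathcal E(t_k')$, and suppose that
\[
\omega=\rho^2\ln(1/|E_k|)+\delta/\rho^2+\delta\rho/|E_k|
\]
is small. In the following gap set $p_\pm=g(m)\pm\dot m$. Then
\[
p_+p_-=\mathcal E,\qquad \dot p_+=g'(m)p_++f,\qquad g'(m)=m_0+O(\rho^2).
\]
At $t_k'$ we have $p_-=2s_km_0\rho[1+O(\omega)]$. With
$\Gamma(t)=\int_{t_k'}^tg'(m)\,dt'$, variation of constants gives
\[
p_+(t)=e^{\Gamma(t)}\left[p_+(t_k')+O(\delta)\right]
=e^{\Gamma(t)}\frac{s_kE_k}{2m_0\rho}\left[1+O(\omega)\right].
\]
Since $p_+=O(\rho)$ in a gap, the gap must end. At its end $|m|=\rho$ is
increasing, so $p_+=2s_{k+1}m_0\rho[1+O(\omega)]$. This fixes $s_{k+1}$ and shows
that the gap lasts $m_0^{-1}\ln(4m_0^2\rho^2/|E_k|)+O(\omega)$. Adding the two
adjacent half pulses, we obtain
\begin{gather}
s_{k+1}=s_k\sgn E_k,\qquad
t_{k+1}-t_k=\frac1{m_0}\ln\frac{16m_0^4}{|E_k|}+O(\omega),\label{eq:step}\\
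\int_{t_k}^{t_{k+1}}m\,dt=\frac\pi2(s_k+s_{k+1})
+O\!\left(\frac{\delta}{\rho^2}+\rho\ln\frac1{|E_k|}\right).\label{eq:area}
\end{gather}

Now fix $\xi_0>1$ and a sufficiently small constant $c>0$. Let
$0<|\Delta h|\le c$ and $T\ge\ln(1/|\Delta h|)$, and assume one of
\begin{equation}\label{eq:cond}
\text{(i)}\ \ T\le d^{1/3}\ \text{ and }\ T^2\le c\,d\,|\Delta h|;
\qquad\quad
\text{(ii)}\ \ T\le d^{1/10}\ \text{ and }\ \xi\ge\xi_0 .
\end{equation}
We need the motion only up to the time $T+O(\ln(1/|\Delta h|))$. This is $O(T)$,
and it lies in the range of Eq.~\eqref{eq:res1} in case (i) and of
Eq.~\eqref{eq:R} in case (ii). In both cases $f$ and $\mathcal E$ are
$O(|\Delta h|+T^2/d)$, so we may take $\delta=O(|\Delta h|^{4/5})$.
Choose $\rho=|\Delta h|^{3/10}$. By Eq.~\eqref{eq:E},
\[
E_k=4m_0^2\,\Delta h\,Q_k,\qquad Q_k=1+\frac{ZR(t_k')}{\xi}+O(\rho^2).
\]
The factor $Q_k$ is bounded below by a positive constant. In case (i) this holds
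because $ZR/\xi=O(c)$. In case (ii) it holds because
$ZR/\xi\ge-[1+o(1)]/\xi_0$. Consequently $\omega=O(|\Delta h|^{1/10})$ and
\[
|\ln Q_k|=O\!\left(\rho^2+\ln\Big[1+\frac{T^2}{d|\Delta h|}\Big]\right).
\]

For $\Delta h>0$ all pulses are positive. Consecutive peaks are separated by
$m_0^{-1}[\ln(4m_0^2/\Delta h)-\ln Q_k]+O(\omega)$, and the integral of $m$
between them is $\pi+O(\Delta h^{1/5})$. The last, incomplete interval
contributes $O(1)$. Hence $M_T=[\pi+O(\Delta h^{1/5})]/\tau+O(1/T)$, where $\tau$
is a weighted mean of the separations. For $\Delta h<0$ the signs alternate and
the leading term of Eq.~\eqref{eq:area} vanishes. This proves the critical law.

\medskip\noindent\textbf{Result 2.} \emph{Let $d$ be large, $0<\Delta h\le c$,
$T\ge\ln(1/\Delta h)$, and let either condition in Eq.~\eqref{eq:cond} hold. Then}
\begin{equation}\label{eq:law}
M_T=\frac{\pi m_0}{\ln(4m_0^2/\Delta h)+r}+O\!\left(\frac1T\right),\qquad
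r=O\!\left(\Delta h^{1/10}+\ln\Big[1+\frac{T^2}{d\,\Delta h}\Big]\right).
\end{equation}
\emph{For $-c\le\Delta h<0$ and $T\ge\ln(1/|\Delta h|)$, condition (i) gives
$M_T=O(1/T+|\Delta h|^{1/5})$.}
\medskip

In particular, let $d\to\infty$ and $\Delta h\to0$, with $T\gg\ln(1/\Delta h)$
and $\ln T=o(\ln d)$. If $\Delta h\ge d^{-1/2}$ then $r\to0$. Otherwise
$r=o(\ln d)$, while $\ln(1/\Delta h)\ge\frac12\ln d$. Therefore
\begin{equation}\label{eq:sharp}
M_T\sim\frac{\pi m_0}{\ln(1/\Delta h)}
\qquad\text{whenever}\qquad \Delta h\ge\frac{\xi_0}{8m_0^2d}.
\end{equation}
The law thus holds much closer to $h_c$ than the size $d^{-1/2}$ of the
fluctuations of the local field would suggest.

\section{The order parameter inside the critical window}\label{sec:window}

We now let $\xi$ range over a fixed bounded interval, so that $\Delta h=O(1/d)$.

We begin with an upper bound. Let $T\gg\ln d$ and $\ln T=o(\ln d)$. On $[0,2T]$
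we may take $\delta$ to be a constant times $T^2/d$, and
$\rho=\delta^{1/2}\ln d=d^{-1/2+o(1)}$. By Eq.~\eqref{eq:pulse}, every full pulse
lasts $[1+o(1)]m_0^{-1}\ln d$ and has area $\pi+o(1)$. In the gaps $|m|\le\rho$.
Hence, uniformly in the window,
\begin{equation}\label{eq:env}
|M_T|\le[1+o(1)]\,\frac{\pi m_0}{\ln d}.
\end{equation}

To find the signs of the pulses, take $t\le2d^{1/10}$, $\delta=O(d^{-4/5})$ and
$\rho=d^{-3/10}$ for the rest of this section. Define
\[
U=4hW+ia^2,\qquad \varepsilon_k=ZE_k .
\]
At the time $t_k'$ we have $|m|=\rho$. Since $m_0^2+2h_ch_0=2h_c$,
Eqs.~\eqref{eq:bloch}, \eqref{eq:frame} and~\eqref{eq:res1} give
$m_x=-1+O(\rho^2)$ and $|a|=1+O(\rho^2)$. Using $|W|\le t$ in
Eqs.~\eqref{eq:R} and~\eqref{eq:E}, we find
\begin{equation}\label{eq:eps}
\varepsilon_k=\xi-1+|U(t_k')|^2+O(d^{-1/20}).
\end{equation}

The change of $U$ across a pulse can be computed because precession in a $\sech$
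field is solvable~\cite{RZ}. Put $\ell(t)=m_0\tanh(m_0t)$, so that
$\dot\ell=m_*^2=m_0^2-\ell^2$ and $\dot m_*=-\ell m_*$. For $h=h_c$ and $m=sm_*$
with $s=\pm1$, substitution shows that $\dot{\bm u}=\Omega\bm u$ is solved by
\begin{equation}\label{eq:ustar}
\bm u_*=e^{2ih_ct}\left(sm_*\Big[1+\frac{i\ell}{2h_c}\Big],\;
i\Big[h_0+i\ell+\frac{m_*^2}{2h_c}\Big],\; h_0+i\ell\right).
\end{equation}
Its last component $a_*=(h_0+i\ell)e^{2ih_ct}$ does not depend on $s$.

At the peak $t_k$, Eqs.~\eqref{eq:bloch}, \eqref{eq:res1} and~\eqref{eq:E} give
$\bm n=(-h_0,0,s_km_0)+O(\delta)$. A right-handed frame with a given third axis
is unique up to a rotation about that axis. Hence
$\bm u(t_k)=\alpha_k(s_km_0,i,h_0)+O(\delta)$, where we define
$\alpha_k=-iu_y(t_k)/|u_y(t_k)|$. In particular $\alpha_0=1$.

Suppose that $|\varepsilon_k|$ lies between two fixed positive constants. Then
Eq.~\eqref{eq:step} holds with $\omega=O(d^{-1/10})$. On $[t_k,t_k']$ compare $m$
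with $s_km_*(t-t_k)$, and on $[t_k',t_{k+1}']$ compare it with
$s_{k+1}m_*(t-t_{k+1})$. In both cases the integral of the absolute difference is
$O(\delta/\rho^2+\rho\ln d)=O(d^{-1/5})$. The difference of two orthogonal
propagators is bounded by the integrated difference of their generators.
With errors $O(d^{-1/5})$, we therefore have
\begin{equation}\label{eq:amatch}
a(t)=\alpha_ka_*(t-t_k)\ \text{ on }[t_k,t_k'],\qquad
a(t)=\alpha_{k+1}a_*(t-t_{k+1})\ \text{ on }[t_k',t_{k+1}'].
\end{equation}
Write $h_0+im_0=e^{i\theta}$. Equating the two expressions at $t_k'$ gives
\begin{equation}\label{eq:alpha}
\alpha_{k+1}/\alpha_k=e^{2i\theta+2ih_c(t_{k+1}-t_k)}+O(d^{-1/5}).
\end{equation}

Along the solution~\eqref{eq:ustar}, the derivative of $U$ is
$4h_ca_*^2+i\frac{d}{dt}a_*^2=-2m_*^2(h_0+i\ell)e^{4ih_ct}$. We integrate by parts,
using $2m_*^2\ell=-\frac{d}{dt}m_*^2$. With $\nu=4h_c/m_0$, the change of $U$ over a
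full pulse is
\begin{equation}
\kappa=2\int_{-\infty}^\infty m_*^2e^{4ih_ct}\,dt
=\frac{8\pi h_c}{\sinh(\pi\nu/2)}>0 .
\end{equation}
Starting from $U(0)=ih_0^2$, its value after the initial half pulse is
\begin{equation}
v=i(h_0^2-m_0^2)+2\int_0^\infty m_*^2e^{4ih_ct}\,dt,\qquad \re v=\kappa/2 .
\end{equation}
The tails outside the actual pulses contribute $O(\rho^2)$. Thus
Eq.~\eqref{eq:amatch} gives $U(t_0')=v$ and
$U(t_{k+1}')-U(t_k')=\kappa\alpha_{k+1}^2$, with errors $O(d^{-1/5}\ln d)$.

Set $w_k=U(t_k')/\alpha_k^2$ and $\varphi=4\theta+\nu\ln(32m_0^4d)$.
Equations~\eqref{eq:step}, \eqref{eq:eps} and~\eqref{eq:alpha} now give the map
\begin{equation}\label{eq:map}
\begin{gathered}
w_0=v,\qquad \varepsilon_k=\xi-1+|w_k|^2,\qquad
w_{k+1}=\kappa+e^{-i\varphi}|\varepsilon_k|^{i\nu}w_k,\\
t_{k+1}-t_k=\frac1{m_0}\ln\frac{32m_0^4d}{|\varepsilon_k|},\qquad
s_{k+1}=s_k\sgn\varepsilon_k .
\end{gathered}
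\end{equation}
The sign rule is exact, and the other relations hold up to $O(d^{-1/20})$,
uniformly in $k$. Here $w_k$ and $\varepsilon_k$ are defined by the exact quantum
evolution. The argument below uses one step at a time, so these errors do not
accumulate. For the quench from $h_0=0$, the constants are $\nu=2$ and
$\kappa=4\pi/\sinh\pi$.

We now show that the signs can be prescribed. All crossings of $|m|=\rho$ are
transversal and all peaks are nondegenerate. Hence $w_k$ and $\varepsilon_k$ are
continuous in $h$ on any interval of fields where pulse $k$ is completed in the
allowed time. Equation~\eqref{eq:map} implies
\begin{gather}
\varepsilon_{k+1}=\varepsilon_k+\kappa^2+2\kappa|w_k|\cos\Theta_k+o(1),\qquad
\Theta_k=\arg w_k-\varphi+\nu\ln|\varepsilon_k|,\label{eq:cos}\\
2\kappa\re w_{k+1}=\kappa^2+\varepsilon_{k+1}-\varepsilon_k+o(1).\label{eq:re}
\end{gather}
Put $\gamma=e^{-3\pi/\nu}$ and $\eta=\gamma\kappa^2/4$. Let $I_0$ be the interval
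of fields, of length proportional to $1/d$, on which
\begin{equation}\label{eq:I0}
\gamma\kappa^2\le1-|v|^2-\xi\le\kappa^2 .
\end{equation}
On $I_0$ we have $\varepsilon_0=\xi-1+|v|^2+o(1)<0$, so $s_1=-1$. The angle
$\Theta_0$ sweeps a range $3\pi+o(1)$, so its cosine takes both values $\pm1$.
Since $2|v|\ge\kappa$, Eq.~\eqref{eq:cos} gives
$\varepsilon_1\ge\kappa^2-o(1)$ at one field and $\varepsilon_1\le-4\eta+o(1)$ at
another. Thus $\varepsilon_1(I_0)\supset[-\eta,\eta]$.

Suppose inductively that $\varepsilon_k(I_{k-1})\supset[-\eta,\eta]$ for a closed
interval $I_{k-1}\subset I_0$ on which $\varepsilon_{k-1}\le\eta$. By continuity,
$I_{k-1}$ contains two disjoint closed intervals that $\varepsilon_k$ maps onto
$[\gamma\eta,\eta]$ and onto $[-\eta,-\gamma\eta]$. Let $I_k$ be either of them.
This choice prescribes $s_{k+1}$. On $I_k$, Eq.~\eqref{eq:re} gives
$2\kappa\re w_k\ge\kappa^2-2\eta-o(1)>0$, so $\arg w_k$ varies by less than
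$\pi$. Meanwhile $\nu\ln|\varepsilon_k|$ varies by $3\pi$, and so $\cos\Theta_k$
again takes both values $\pm1$. By Eq.~\eqref{eq:I0},
\[
4|w_k|^2=4(\varepsilon_k+1-\xi)+o(1)\ge\kappa^2(1+3\gamma)-o(1)
\ge\kappa^2(1+\gamma)^2-o(1).
\]
Equation~\eqref{eq:cos} then gives $\varepsilon_{k+1}\le-3\eta+o(1)$ where the
cosine is $-1$, and $\varepsilon_{k+1}\ge2\kappa^2-\eta-o(1)$ where it is $+1$.
Hence $\varepsilon_{k+1}(I_k)\supset[-\eta,\eta]$, which closes the induction.

Along this construction all $|\varepsilon_k|$ lie between fixed positive
constants, as the map requires. Every separation of peaks is
$m_0^{-1}\ln d+O(1)$, so we can continue until the peaks have passed the time
$d^{1/10}$. If $n$ is the number of peaks in $(0,T]$, with $T\le d^{1/10}$,
then Eq.~\eqref{eq:area} gives
\begin{equation}\label{eq:MT}
M_T=\frac\pi T\Big[\sum_{k=1}^ns_k+O(1)\Big],\qquad
n=\frac{m_0T}{\ln d}\left[1+O\!\left(\frac1{\ln d}\right)\right]+O(1).
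\end{equation}
Any $\bar s\in[-1,1]$ is the limiting mean of some sequence of signs. To count
sign changes, let $n_0=\lfloor m_0T/(3\ln d)\rfloor$ be large. The choices of
$s_2,\dots,s_{n_0}$ give $2^{n_0-1}$ disjoint intervals of fields. Each contains
one field at which all later pulses up to time $T$ are positive, and another at
which they are negative. By Eq.~\eqref{eq:MT}, $M_T$ has opposite signs at these
two fields. We have proved the following.

\medskip\noindent\textbf{Result 3.} \emph{Fix $|h_0|<1$. For all sufficiently
large $d$ and all $4\le L\le\infty$:}

\emph{(a) For every sequence of signs $s_2,s_3,\dots$ there is a field $h\in I_0$
at which the pulses up to time $d^{1/10}$ have the signs $+,-,s_2,s_3,\dots$.
Their peaks are separated by $m_0^{-1}\ln d+O(1)$.}

\emph{(b) For every $\bar s\in[-1,1]$ there is a field $h\in I_0$ such that}
\begin{equation}\label{eq:all}
M_T=[\bar s+o(1)]\,\frac{\pi m_0}{\ln d}\qquad\text{for }\ \ln d\ll T\le d^{1/10}.
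\end{equation}
\emph{When also $\ln T=o(\ln d)$, Eq.~\eqref{eq:env} excludes every limit outside
$[-1,1]$ at bounded $\xi$.}

\emph{(c) For $\ln d\ll T\le d^{1/10}$, the function $h\mapsto M_T$ changes sign
at least $2^{m_0T/(4\ln d)}$ times on $I_0$.}
\medskip

The choice $\bar s=-1$ gives an order parameter opposite to the initial
magnetization for polynomially long times. Mean-field theory allows this on
neither side of $h_c$. The order $1/d$ of the window excluded in
Eq.~\eqref{eq:sharp} is therefore the true order of the region in which the
mean-field critical behavior fails.

\section{Conclusion}\label{sec:conc}

We have derived the critical behavior of the time-averaged magnetization from the
Schr\"odinger dynamics of the nearest-neighbor TIM in high dimension. The inverse
logarithm of Ref.~\cite{Li} holds down to a distance of order $1/d$ from the
critical field. Within that distance, the nearest-neighbor correlations created
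by earlier pulses decide the sign of the next one. The single critical point is
then replaced by exponentially many sign changes, under the envelope
$\pm\pi m_0/\ln d$.

These results describe the quasi-stationary regime after a quench from a product
state. They do not address the limit $T\to\infty$ at fixed $d$, where
thermalization is expected, or the dimensions $d=2,3$. We have not evaluated how
large $d$ must be, and we do not claim that the time exponents $1/3$ and $1/10$
or the threshold $\xi=1$ are optimal.

\end{document}
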